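\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{que}[theorem]{Question}
\newtheorem{pr}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ub}{ub}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

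\begin{document}
\title[Unconditional bases in Musielak--Orlicz spaces]
{A criterion for the existence of unconditional bases in Musielak--Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, up to absolute factors, the unconditional basis constant of a Musielak--Orlicz space over a separable non-atomic measure.
The answer is an integral expression in the inverse of the Young function, and no regularity in the space variable is assumed.
It follows that such a space has an unconditional basis if and only if it is reflexive.
For the variable Lebesgue space $L^{p(\cdot)}$ we find the exact constant, which is $\max(p_+,(p_-)')-1$.
The bases are Haar systems adapted to the Young function.
\end{abstract}

\maketitle

\section{Introduction}
Let $(\Omega,\Sigma,\mu)$ be a non-trivial $\sigma$-finite measure space. We always assume that it is separable, that is, $\Sigma$ is countably generated modulo null sets. Except in Corollary \ref{atoms}, we also assume that $\mu$ is non-atomic.

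Let $\Phi:\Omega\times[0,\infty)\to[0,\infty)$ be measurable in $x$ and convex in $t$, with $\Phi(x,0)=0$ and $\Phi(x,t)>0$ for $t>0$. The Musielak--Orlicz space $L^{\Phi}$ consists of the real measurable functions $f$ with
$$\|f\|_{L^\Phi}:=\inf\Big\{t>0:\int_\Omega\Phi\big(x,|f(x)|/t\big)d\mu\le 1\Big\}<\infty.$$
If $\Phi$ does not depend on $x$, this is an Orlicz space. If $\Phi(x,t)=t^{p(x)}$, it is the variable Lebesgue (or Nakano) space $L^{p(\cdot)}$. In this case $p_-$ and $p_+$ stand for the essential infimum and supremum of $p(\cdot)$.

A basis $\{e_i\}$ of a Banach space $X$ is $K$-unconditional if
$$\Big\|\sum_i\e_ia_ie_i\Big\|\le K\Big\|\sum_ia_ie_i\Big\|$$
for all finite sums and all signs $\e_i=\pm1$. The unconditional basis constant $\ub(X)$ is the infimum of such $K$ over all bases of $X$. We also define $\ub_0(X)$ as the infimum of the products $KD$, taken over all spaces $Y$ with a $K$-unconditional basis and all linear maps $U:X\to Y$ with $\|f\|\le\|Uf\|\le D\|f\|$. With the convention $\inf\emptyset=\infty$, we have $1\le\ub_0(X)\le\ub(X)$.

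We consider the following problem.

\begin{pr}\label{mq}
Decide which spaces $L^\Phi$ have an unconditional basis, and express $\ub(L^\Phi)$ in terms of $\Phi$.
\end{pr}

\subsection{Background}
Let $\fh_0=1,\fh_1,\fh_2,\dots$ be the Haar functions on $[0,1)$, in their usual order and normalized in $L^\infty$. By the work of Paley \cite{Pa} and Marcinkiewicz \cite{Ma}, they form an unconditional basis of $L^r$ for $1<r<\infty$. The sharp constant is due to Burkholder \cite{B}. We write $r':=r/(r-1)$ and $r^*:=\max(r,r')$.

\begin{theorem}\label{burk}
Let $1<r<\infty$. The Haar system is a $(r^*-1)$-unconditional basis of $L^r[0,1)$, and the constant $r^*-1$ cannot be decreased.
\end{theorem}

In contrast, Pe{\l}czy\'nski \cite{Pe} showed that $L^1$ does not embed into any space with an unconditional basis. For Orlicz spaces, the first part of Problem \ref{mq} was solved by Gaposhkin \cite{G}.

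\begin{theorem}\label{gap}
An Orlicz space on $[0,1)$ has an unconditional basis if and only if it is reflexive.
\end{theorem}

Both results belong to the theory of rearrangement invariant spaces. There the Haar system is unconditional as soon as some basis is, as follows from the work of Olevski\u{\i} and of Lindenstrauss and Pe{\l}czy\'nski \cite{LP}; see \cite[Section 2.c]{LT}.

This principle fails when $\Phi$ depends on $x$. For instance, if $p(x)=2$ on $[0,1/3)$ and $p(x)=4$ on $[1/3,1)$, then the dyadic averages are not uniformly bounded on $L^{p(\cdot)}$, so the Haar system is not even a basis. Accordingly, the known results concern a prescribed system and impose conditions on the dependence on~$x$.

Sharapudinov \cite{Sh} proved that the Haar system is a basis of $L^{p(\cdot)}$ under a condition of log-H\"older type. For $1<p_-\le p_+<\infty$, wavelets form an unconditional basis when the Hardy--Littlewood maximal operator is bounded, see \cite{CHM} and the references there. Recently Kopaliani and Machitidze \cite{KM} showed that the Franklin system is an unconditional basis exactly when $p(\cdot)$ satisfies the Muckenhoupt condition. Martingale transforms on $L^\Phi$ were estimated in \cite{XWYJ} under assumptions which tie $\Phi$ to a given filtration.

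Without regularity assumptions, there are results on basic sequences in $L^{p(\cdot)}$ (see \cite{AB,HR}) and on the UMD property. Let $\Phi^*(x,u):=\sup_{t\ge0}(tu-\Phi(x,t))$. We write $\Phi\in\Delta_2$ if there are $A>1$ and $h\in L^1(\mu)$ such that $\Phi(x,2t)\le A\Phi(x,t)+h(x)$ for a.e. $x$ and all $t\ge0$, and similarly for $\Phi^*$. The next statement is taken from Lindemulder, Veraar and Yaroslavtsev \cite[Cor. 3.3]{LVY}.

\begin{theorem}\label{lvy}
The space $L^\Phi$ is reflexive if and only if $\Phi,\Phi^*\in\Delta_2$, and this holds if and only if $L^\Phi$ is a UMD space.
\end{theorem}

The UMD property alone does not produce a basis. Indeed, Szankowski \cite{Sz} constructed sublattices of $\ell^q(L^r)$, $1<r<q<\infty$, without the approximation property; see also \cite[Section 1.g]{LT}. To our knowledge, the literature contains no solution of Problem \ref{mq}, even for $L^{p(\cdot)}[0,1)$ with an arbitrary measurable exponent.

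\subsection{Our contribution}
Let $\beta(x,\cdot)$ be the inverse function of $\Phi(x,\cdot)$. We solve Problem \ref{mq} in terms of the following quantity.

\begin{definition}\label{kap}
Let $\kappa(\Phi)$ be the infimum of all $K$ for which there is a function $w>0$ with $\int_\Omega w\,d\mu\le1$ such that, for a.e. $x$ and all $s>w(x)$,
\begin{equation}\label{dini}
\int_{w(x)}^s\left(\frac{\la\,\beta(x,s)}{s\,\beta(x,\la)}+\frac{\beta(x,\la)}{\beta(x,s)}\right)\frac{d\la}{\la}\le K.
\end{equation}
\end{definition}

For $\Phi(x,t)=t^r$ we get $\kappa(\Phi)=r+r'$. Observe that (\ref{dini}) never compares two different points of $\Omega$. The points interact only through the integral of $w$.

\begin{theorem}\label{mr}
For every $\Phi$,
$$\frac{1}{171}\,\kappa(\Phi)\le\ub_0(L^\Phi)\le\ub(L^\Phi)\le 2^{23}\kappa(\Phi).$$
\end{theorem}

We made no attempt to optimize the two constants. As a consequence, Theorem \ref{gap} extends to all Musielak--Orlicz spaces.

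\begin{cor}\label{refl}
The following statements are equivalent:
\begin{enumerate}[(i)]
\item $L^\Phi$ has an unconditional basis;
\item $L^\Phi$ is isomorphic to a subspace of a space with an unconditional basis;
\item $L^\Phi$ is reflexive;
\item $\kappa(\Phi)<\infty$.
\end{enumerate}
\end{cor}

In particular, $L^{p(\cdot)}$ has an unconditional basis precisely when $p_->1$ and $p_+<\infty$. In this case we determine the constant exactly.

\begin{theorem}\label{sharp}
Let $p(\cdot)$ be measurable with $1<p_-\le p_+<\infty$. Then
$$\ub_0(L^{p(\cdot)})=\ub(L^{p(\cdot)})=\max\big(p_+,(p_-)'\big)-1.$$
If $\mu(\Omega)=1$, then this value is approached by bases which are also orthonormal bases of $L^2(\mu)$.
\end{theorem}

The new ingredient is Lemma \ref{tree}. It yields a dyadic structure on $\Omega$ with respect to which a given $\Phi$ is regular. Several known techniques are used together with it, and we indicate them in the next section. Two questions remain open.

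\begin{que}
For which non-constant exponents is the infimum defining $\ub(L^{p(\cdot)})$ attained?
\end{que}

\begin{que}
Is it true that $\ub_0(L^\Phi)=\ub(L^\Phi)$ for every $\Phi$?
\end{que}

Section \ref{s2} outlines the argument. Dyadic systems are constructed in Section \ref{s3}, and Section \ref{s4} contains the estimates from which Theorem \ref{mr} is assembled in Section \ref{s5}. In Section \ref{s6} we prove Corollary \ref{refl} and Theorem \ref{sharp}, and we give examples.

\section{A sketch of the proof}\label{s2}
The first three steps give the upper bound, and the last two give the lower bound. A change of density reduces the upper bound to the case where $\mu$ is a probability measure, $w=1$ and $\beta(x,1)=1$.

\vskip 2mm
\noindent
{\bf Step 1.} When $\la$ is multiplied by $8$, the value $\beta(x,\la)$ is multiplied by a number in $[1,8]$. Therefore, up to a bounded factor, the function $\beta(x,\cdot)$ on $[1,8^j]$ is determined by $j$ binary digits. There are far fewer such patterns than there are dyadic intervals of length $8^{-j}$.

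\vskip 2mm
\noindent
{\bf Step 2.} Lemma \ref{tree} converts this count into a dyadic system such that
$$\beta(x,\la)\le 64\,\beta(y,\la)\qquad\big(x,y\in Q,\ 1\le\la\le 3/\mu(Q)\big)$$
for each of its sets $Q$. This is a dyadic form of the condition (A1) of H\"ast\"o \cite{H}, which in turn generalizes log-H\"older continuity. Here it is a conclusion rather than a hypothesis.

\vskip 2mm
\noindent
{\bf Step 3.} Haar multipliers are controlled by $\int Mf\,Mg$, where $M$ is the maximal operator of the system. This is a standard form of sparse domination, cf. \cite{La}. We bound $Mf$ and $Mg$ pointwise, in the spirit of \cite{D0,H}, and the two terms in (\ref{dini}) appear as the cost of these two bounds.

\vskip 2mm
\noindent
{\bf Step 4.} If $L^\Phi$ embeds into a space with an unconditional basis, then Haar multipliers in $\tau$ are bounded on $L^\Phi(\Omega\times[0,1))$. This is the reproduction argument of \cite{LP}, combined with Lyapunov's convexity theorem.

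\vskip 2mm
\noindent
{\bf Step 5.} At each point $x$ we take the largest level at which a term of (\ref{dini}) is too big. If this level had integral greater than one, we could select a part of mass one and contradict Step 4. This way of replacing a norm inequality by an integrable extremal function goes back to Musielak's inclusion theorem \cite[\S 8]{Mu}. It was used for the maximal operator by Diening \cite{D1} and Lerner \cite[Section 4.2]{L}.

\section{Dyadic systems}\label{s3}
In this section $(\Omega,\Sigma,\nu)$ is a separable non-atomic probability space. Relations between sets are understood modulo null sets. Only countably many sets are involved, so after removing one null set we may regard these relations as exact.

\begin{definition}
Partition $\Omega$ into at most countably many sets of positive measure, called roots. Split each root into two sets of equal measure, split each of these in the same way, and so on. The family $\cD$ of all the resulting sets, roots included, is a {\it dyadic system} if it generates $\Sigma$.

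Its {\it Haar system} $\cH$ consists of the functions $\nu(R)^{-1/2}\chi_R$, where $R$ is a root, and $\nu(Q)^{-1/2}(\chi_{Q_-}-\chi_{Q_+})$, where $Q\in\cD$ has halves $Q_\pm$.
\end{definition}

By the martingale convergence theorem, $\cH$ is an orthonormal basis of $L^2(\nu)$. We write
$$\langle f,g\rangle:=\int_\Omega fg\,d\nu,\qquad \langle f\rangle_Q:=\frac1{\nu(Q)}\int_Qf\,d\nu,\qquad Mf:=\sup_{Q\in\cD}\langle|f|\rangle_Q\chi_Q.$$
As usual, $\nu(\{Mf>t\})\le t^{-1}\|f\|_{L^1}$.

\subsection{Systems subordinate to partitions}

\begin{lemma}\label{tree}
Let $\cP_0,\cP_1,\dots$ be finite partitions of $\Omega$ which together generate $\Sigma$. Assume that each cell of $\cP_j$ is a union of at most four cells of $\cP_{j+1}$. Then there is a dyadic system $\cD$ such that, for all $j\ge0$, every $Q\in\cD$ with $\nu(Q)\le8^{-j}$ lies in a cell of $\cP_j$.
\end{lemma}

\begin{proof}
By exhaustion, it suffices to find, inside any set $E$ of positive measure, one root $R$ whose descendants generate $\Sigma|_R$ and have the stated property.

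Since $\#\cP_j\le4^j\#\cP_0$, there are $j_0$ and $C_0\in\cP_{j_0}$ with $\nu(E\cap C_0)\ge2\cdot8^{-j_0}$. We construct sets $E\supset R_{j_0}\supset R_{j_0+1}\supset\dots$ and integers $n(C)\ge0$, for $C\in\cP_j$ and $j\ge j_0$, such that $R_j\cap C=\emptyset$ if $n(C)=0$,
\begin{equation}\label{reserve}
\nu(R_j\cap C)=(n(C)+1)8^{-j}\quad\text{if }n(C)>0,
\end{equation}
and
\begin{equation}\label{flow}
\sum_{C'\in\cP_{j+1}:\,C'\subset C}n(C')=8n(C).
\end{equation}

To begin, put $n(C_0):=1$ and $n(C):=0$ for the other cells of $\cP_{j_0}$, and take $R_{j_0}\subset E\cap C_0$ of measure $2\cdot8^{-j_0}$.

Suppose that level $j$ has been constructed. Let $C\in\cP_j$ have subcells $C_1,\dots,C_k\in\cP_{j+1}$, $k\le4$. If $n(C)=0$, put $n(C_i):=0$. Otherwise, set
$$t_i:=8^{j+1}\nu(R_j\cap C_i),\qquad m_i:=\max(0,\lfloor t_i\rfloor-1).$$
Then $\sum t_i=8n(C)+8$ and $m_i\ge t_i-2$, so that $\sum m_i\ge8n(C)$. Choose integers $0\le n(C_i)\le m_i$ with sum $8n(C)$. If $n(C_i)>0$, then $n(C_i)+1\le t_i$, and we can take a subset of $R_j\cap C_i$ of measure $(n(C_i)+1)8^{-j-1}$. Let $R_{j+1}$ be the union of these subsets over all cells.

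Define $R:=\bigcap_jR_j$. For $C\in\cP_j$ and $i\ge j\ge j_0$, (\ref{reserve}) and (\ref{flow}) give
$$0\le\nu(R_i\cap C)-n(C)8^{-j}\le4^{i-j}8^{-i}.$$
Letting $i\to\infty$, we get $\nu(R\cap C)=n(C)8^{-j}$. In particular, $\nu(R)=8^{-j_0}$.

We now assign to each cell $C$ with $n(C)>0$ a half-open interval $I(C)$ of length $\nu(R\cap C)$. Put $I(C_0):=[0,8^{-j_0})$, and divide each $I(C)$ into consecutive intervals corresponding to the subcells of $C$. If $C\in\cP_j$, then the endpoints of $I(C)$ are multiples of $8^{-j}$.

Note that $\max_{C\in\cP_j}\nu(C)\to0$. Otherwise K\"onig's lemma would give a decreasing sequence of cells whose intersection has positive measure, and this intersection would be an atom. Hence the increasing family
$$S_t:=\bigcup\{R\cap C: I(C)\subset[0,t)\}\qquad(0\le t\le8^{-j_0})$$
satisfies $\nu(S_t)=t$. Moreover, $S_b\setminus S_a=R\cap C$ whenever $[a,b)=I(C)$.

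Take as $R$ and its descendants the sets $S_b\setminus S_a$, where $[a,b)$ runs over the dyadic subintervals of $[0,8^{-j_0})$. Each $R\cap C$ is a finite union of these sets, so they generate $\Sigma|_R$. If $j\ge j_0$, then a dyadic subinterval of length at most $8^{-j}$ lies in $I(C)$ for some $C\in\cP_j$, and the corresponding set lies in $C$. If $j<j_0$, then already $R$ lies in a cell of $\cP_j$.
\end{proof}

We call a positive function $\ga(x,\la)$ on $\Omega\times(0,\infty)$ {\it quasi-concave} if it is measurable in $x$, and both $\ga$ and
$$\wt\ga(x,\la):=\frac{\la}{\ga(x,\la)}$$
are non-decreasing in $\la$. Such a function is continuous in $\la>0$, and $\wt\ga$ is quasi-concave too. We put $\ga(x,0)=\wt\ga(x,0):=0$. The function $\beta$ is quasi-concave, since it is concave in $\la$.

\begin{cor}\label{hom}
Let $b$ be quasi-concave with $b(x,1)=1$, and let $\cP$ be a finite partition of $\Omega$. There is a dyadic system $\cD$, with each root contained in a cell of $\cP$, such that for $\ga\in\{b,\wt b\}$ and every $Q\in\cD$,
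\begin{equation}\label{A1}
\ga(x,\la)\le64\,\ga(y,\la)\qquad\big(x,y\in Q,\ 1\le\la\le3/\nu(Q)\big).
\end{equation}
\end{cor}

\begin{proof}
Set $c_i(x):=\lfloor\log_8b(x,8^i)\rfloor$. Then $c_0=0$ and $c_{i+1}-c_i\in\{0,1\}$. Let the sets $B_1,B_2,\dots$ generate $\Sigma$. Apply Lemma \ref{tree} to the partitions $\cP_j$ generated by $\cP$, the functions $c_1,\dots,c_{j+2}$ and the sets $B_1,\dots,B_j$. The case $j=0$ gives the claim about the roots.

Let $8^{-j-1}<\nu(Q)\le8^{-j}$ and $1\le\la\le3/\nu(Q)$. Choose $1\le i\le j+2$ with $8^{i-1}\le\la\le8^i$. Since $c_i$ is constant on $Q$, for $x,y\in Q$ we have
$$b(x,\la)\le b(x,8^i)\le8b(y,8^i)\le64b(y,\la).$$
Interchanging $x$ and $y$ gives (\ref{A1}) for $\wt b$.
\end{proof}

\subsection{Haar coefficients and the maximal operator}
The following estimate is of a well-known type. We prove it in order to record the constant.

\begin{lemma}\label{sparse}
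For every dyadic system and all real or complex $f,g\in L^1(\nu)$,
$$\sum_{h\in\cH}|\langle f,h\rangle\langle g,h\rangle|\le128\int_\Omega Mf\,Mg\,d\nu.$$
\end{lemma}

\begin{proof}
The stopping children of $Q\in\cD$ are the maximal sets $Q'\in\cD$, $Q'\subset Q$, for which
$$\langle|f|\rangle_{Q'}>4\langle|f|\rangle_Q\quad\text{or}\quad\langle|g|\rangle_{Q'}>4\langle|g|\rangle_Q.$$
Let $E_Q$ be $Q$ with these children removed. Then $\nu(E_Q)\ge\nu(Q)/2$. Let ${\mathcal S}$ consist of the roots and their stopping children of all generations. The sets $E_Q$, $Q\in{\mathcal S}$, are pairwise disjoint.

Let $\cH_Q$ consist of those $h\in\cH$ for which $Q$ is the smallest member of ${\mathcal S}$ containing the support of $h$. Define $f_Q$ to be $f$ on $E_Q$, to be $\langle f\rangle_{Q'}$ on each stopping child $Q'$, and to be zero off $Q$. By maximality and martingale convergence, $|f_Q|\le8\langle|f|\rangle_Q$. Every $h\in\cH_Q$ is constant on each $Q'$, and so $\langle f,h\rangle=\langle f_Q,h\rangle$. The same applies to $g$. By the Cauchy--Schwarz and Bessel inequalities,
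$$\sum_{h\in\cH_Q}|\langle f,h\rangle\langle g,h\rangle|\le64\langle|f|\rangle_Q\langle|g|\rangle_Q\nu(Q)\le128\int_{E_Q}Mf\,Mg\,d\nu.$$
It remains to sum over $Q\in{\mathcal S}$.
\end{proof}

\section{Intermediate estimates}\label{s4}
\subsection{The integrals $I_\ga$}
For a quasi-concave $\ga$ and $0<w\le s$, define
$$I_\ga(x;w,s):=\frac1s\int_w^s\frac{\ga(x,s)}{\ga(x,\la)}\,d\la=\int_w^s\frac{\wt\ga(x,\la)}{\wt\ga(x,s)}\frac{d\la}{\la}.$$
The left-hand side of (\ref{dini}) is $I_\beta+I_{\wt\beta}$. When $x$ is fixed, we omit it from the notation.

\begin{lemma}\label{elem}
Fix $x$, and suppose that $(I_\ga+I_{\wt\ga})(w,s)\le K$ for all $s>w$. Then
\begin{enumerate}[(i)]
\item $K\ge4$;
\item $(I_\ga+I_{\wt\ga})(w/A,s)\le K+2\log A$ for $A\ge1$ and $s>w/A$;
\item for $\Lambda={\rm e}^{2K}$,
\begin{equation}\label{grow}
\ga(\Lambda\la)\ge2\ga(\la)\quad\text{and}\quad\wt\ga(\Lambda\la)\ge2\wt\ga(\la)\qquad(\la\ge w).
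\end{equation}
\end{enumerate}
Conversely, if (\ref{grow}) holds for some $\Lambda>1$, then $(I_\ga+I_{\wt\ga})(w,s)\le4\log\Lambda$ for all $s>w$.
\end{lemma}

\begin{proof}
The ratios $\ga(\la)/\ga(s)$ and $\wt\ga(\la)/\wt\ga(s)$ have product $\la/s$, so their sum is at least $2\sqrt{\la/s}$. Integrating and letting $s\to\infty$ gives (i). Both ratios are at most $1$ for $\la\le s$, which gives (ii). For (iii), note that
$$K\ge I_\ga(\la,\Lambda\la)\ge\frac{\wt\ga(\la)}{\wt\ga(\Lambda\la)}\log\Lambda,$$
and likewise with $\ga$ and $\wt\ga$ interchanged. Conversely, under (\ref{grow}) both ratios are at most $2^{-j}$ for $w\le\la\le\Lambda^{-j}s$, and we sum over $j\ge0$.
\end{proof}

\subsection{A bilinear estimate}
We keep the setting of Section \ref{s3}.

\begin{prop}\label{bil}
Let $b$ and $\cD$ be as in Corollary \ref{hom}, and assume that $(I_b+I_{\wt b})(x;1,s)\le K$ for a.e. $x$ and all $s>1$. Let $W\ge1$ satisfy $\int_\Omega W\,d\nu\le3$. If $|f(x)|\le b(x,W(x))$ and $|g(x)|\le\wt b(x,W(x))$, then
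$$\sum_{h\in\cH}|\langle f,h\rangle\langle g,h\rangle|\le2^{23}K.$$
\end{prop}

\begin{proof}
Note that $|f|,|g|\le W$, so $f$ and $g$ are integrable. Let $\ga\in\{b,\wt b\}$, and let $|u(x)|\le\ga(x,W(x))$. For $\la\ge1$ set
$$u_\la(y):=\frac{\ga(y,W(y))}{\ga(y,\la)}\chi_{\{W>\la\}}(y).$$
This function is non-increasing in $\la$, and
\begin{equation}\label{ula}
u_\la\le W/\la,\qquad|u(y)|\le\ga(y,\la)(1+u_\la(y)).
\end{equation}
Define $V_\ga(x):=\inf\{\la\ge1:Mu_\la(x)\le1\}$. Then $\{V_\ga>\la\}\subset\{Mu_\la>1\}$ for $\la\ge1$. By the weak type estimate and Fubini's theorem,
\begin{equation}\label{intV}
\int_\Omega V_\ga\,d\nu\le1+\int_1^\infty\!\!\int_\Omega u_\la\,d\nu\,d\la=1+\int_\Omega W(y)I_\ga(y;1,W(y))\,d\nu.
\end{equation}

We claim that
\begin{equation}\label{key}
Mu(x)\le128\,\ga(x,V_\ga(x)).
\end{equation}
Let $x\in Q\in\cD$ and $\la>V_\ga(x)$, and put $\la':=\min(\la,3/\nu(Q))$. Then $\langle u_{\la'}\rangle_Q\le1$. Indeed, if $\la'=\la$, this follows from the definition of $V_\ga$, and otherwise it follows from $u_{\la'}\le W/\la'$. By (\ref{ula}) and (\ref{A1}),
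$$\langle|u|\rangle_Q\le64\,\ga(x,\la')\big(1+\langle u_{\la'}\rangle_Q\big)\le128\,\ga(x,\la).$$
Letting $\la\downarrow V_\ga(x)$ proves (\ref{key}).

Put $V:=\max(V_b,V_{\wt b})$. Applying (\ref{key}) to $f$ and to $g$, we obtain
$$Mf\,Mg\le2^{14}\,b(\cdot,V)\,\wt b(\cdot,V)=2^{14}V.$$
By (\ref{intV}) and Lemma \ref{elem}(i), $\int V\,d\nu\le2+3K\le4K$. Lemma \ref{sparse} completes the proof.
\end{proof}

\subsection{Transference to $\Omega\times[0,1)$}
We return to the measure $\mu$. By a {\it step function} we mean a measurable function $F(x,\tau)$ on $\Omega\times[0,1)$ which, for some $N$, is constant in $\tau$ on the dyadic intervals of length $2^{-N}$. For such a function and for signs $\e=\{\e_m\}$, write
$$F(x,\tau)=\sum_{m<2^N}c_m(x)\fh_m(\tau),\qquad T_\e F(x,\tau):=\sum_{m<2^N}\e_mc_m(x)\fh_m(\tau).$$
Let $\rho(F):=\int_\Omega\int_0^1\Phi(x,|F(x,\tau)|)\,d\tau\,d\mu$ and $\tn{F}:=\inf\{t>0:\rho(F/t)\le1\}$. Note that $\tn F<\infty$ exactly when all $c_m$ belong to $L^\Phi$.

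We use two classical facts. First, a $\sigma$-complete Banach lattice which contains no copy of $\ell^\infty$ is $\sigma$-order continuous \cite[Prop. 1.a.7]{LT}. Second, by Lyapunov's theorem \cite[Th. 5.5]{R}, any set can be split into two parts so as to halve each of finitely many finite non-atomic signed measures.

\begin{prop}\label{trans}
If $K>\ub_0(L^\Phi)$, then $\tn{T_\e F}\le K\tn F$ for all step functions $F$ and all signs $\e$.
\end{prop}

\begin{proof}
Take a space $Y$ with a $K_1$-unconditional basis and a map $U$ with $\|f\|\le\|Uf\|\le D\|f\|$, where $K_1D\le K$. Let $e_i^*$ be the coordinate functionals and $P_n$ the partial sum projections of this basis.

The space $L^\Phi$ is separable, and hence $\sigma$-order continuous. So for $c\in L^\Phi$ the map $E\mapsto c\chi_E$ is countably additive in norm. Also, $\Phi(\cdot,|c|)\in L^1(\mu)$. To see this, take sets $\Omega_n\uparrow\Omega$ on which this function is integrable, and note that $\|c\chi_{\Omega\setminus\Omega_n}\|_{L^\Phi}\le1$ for large $n$.

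Let $\tn F=1$, $0<t<\tn{T_\e F}$ and $\delta>0$. Then $\rho(F)\le1<\rho(T_\e F/t)$. Let $\Psi$ be the finite family of integrable functions
$$x\mapsto\Phi(x,|F(x,\tau)|),\qquad x\mapsto\Phi(x,|T_\e F(x,\tau)|/t)\qquad(0\le\tau<1).$$
We construct sets $A_I\subset\Omega$, indexed by the dyadic intervals with $|I|\ge2^{-N}$, together with functions $d_m$ and integers $n_0<n_1<\dots$ such that
\begin{equation}\label{tail}
\|Ud_m-P_{n_m}Ud_m\|<\delta.
\end{equation}

Put $A_{[0,1)}:=\Omega$ and $d_0:=c_0$, and choose $n_0$ to satisfy (\ref{tail}). Let $1\le m<2^N$ and $\fh_m=\chi_{I_-}-\chi_{I_+}$, where $I_\pm$ are the halves of $I$. The set $A_I$ is already defined. Split it into $A_{I_-}$ and $A_{I_+}$ so as to halve the measures
$$E\mapsto\int_E\psi\,d\mu\quad(\psi\in\Psi),\qquad E\mapsto e_i^*\big(U(c_m\chi_E)\big)\quad(i\le n_{m-1}).$$
This is possible because they are finite and absolutely continuous with respect to $\mu$. Put $d_m:=c_m(\chi_{A_{I_-}}-\chi_{A_{I_+}})$. Then $P_{n_{m-1}}Ud_m=0$. Choose $n_m>n_{m-1}$ to satisfy (\ref{tail}).

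Let $f:=\sum d_m$ and $f_\e:=\sum\e_md_m$. If $|J|=2^{-N}$ and $\tau\in J$, then $f=F(\cdot,\tau)$ and $f_\e=T_\e F(\cdot,\tau)$ on $A_J$. Moreover, $\int_{A_J}\psi\,d\mu=|J|\int_\Omega\psi\,d\mu$ for $\psi\in\Psi$. Summing over $J$, we get
$$\int_\Omega\Phi(x,|f|)\,d\mu=\rho(F),\qquad\int_\Omega\Phi(x,|f_\e|/t)\,d\mu=\rho(T_\e F/t).$$
Thus $\|f\|_{L^\Phi}\le1$ and $\|f_\e\|_{L^\Phi}\ge t$.

The vectors $y_m:=P_{n_m}Ud_m$ are disjoint blocks of the basis. By (\ref{tail}),
$$t\le\|Uf_\e\|\le K_1\Big\|\sum y_m\Big\|+2^N\delta\le K_1D+(K_1+1)2^N\delta.$$
Let $\delta\to0$ and then $t\to\tn{T_\e F}$.
\end{proof}

We need this result in a form which is symmetric in $\beta$ and $\wt\beta$.

\begin{cor}\label{symm}
Let $K>\ub_0(L^\Phi)$ and $\ga\in\{\beta,\wt\beta\}$. Let $F,G$ and $W\ge0$ be step functions such that $\iint W\,d\tau\,d\mu\le2$, $|F|\le\ga(x,W)$ and $|G|\le\wt\ga(x,W)$. Then
$$\int_\Omega\Big|\int_0^1(T_\e F)\,G\,d\tau\Big|\,d\mu\le6K.$$
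\end{cor}

\begin{proof}
For each $x$ the operator $T_\e$ is symmetric in $L^2[0,1)$, so we may assume that $\ga=\beta$. Then $\rho(F)\le2$. Hence $\tn F\le2$, and $\rho(T_\e F/(2K))\le1$ by Proposition \ref{trans}. Next,
$$t\,\wt\beta(x,\la)\le\Phi(x,t)+\la\qquad(t,\la\ge0).$$
This is clear for $t\le\beta(x,\la)$, and for larger $t$ it holds because $\Phi(x,t)/t$ is non-decreasing. Take $t=|T_\e F|/(2K)$ and $\la=W$, and integrate.
\end{proof}

\section{Proof of Theorem \ref{mr}}\label{s5}
\subsection{The upper bound}\label{s51}
Let $K>\kappa(\Phi)$, and take $w$ from Definition \ref{kap}. Increasing $w$ preserves (\ref{dini}), so we may assume that $d\nu:=w\,d\mu$ is a probability measure. Set
$$a(x):=\beta(x,w(x)),\qquad\varphi(x,t):=\frac{\Phi(x,a(x)t)}{w(x)}.$$
Then $f\mapsto af$ is an isometry of $L^\varphi(\nu)$ onto $L^\Phi(\mu)$. The inverse of $\varphi(x,\cdot)$ is $b(x,\la)=\beta(x,\la w(x))/a(x)$. Hence $b(x,1)=1$, and (\ref{dini}) becomes
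$$(I_b+I_{\wt b})(x;1,s)\le K\qquad(s>1).$$
Let $\cH$ be the Haar system of the dyadic system given by Corollary \ref{hom}. We show that $\cH$ is a $2^{23}K$-unconditional basis of $L^\varphi(\nu)$.

Since $\varphi(x,1)=1$, all bounded functions belong to $L^\varphi(\nu)$. By Lemma \ref{elem}(iii), $\varphi(x,2t)\le\Lambda(1+\varphi(x,t))$ for all $t\ge0$. Therefore $\varphi(\cdot,|f|)$ is integrable for every $f\in L^\varphi(\nu)$, and dominated a.e. convergence in $L^\varphi(\nu)$ implies convergence in norm. It follows that the bounded functions supported in finitely many roots are dense. Each of them is the bounded a.e. limit of its dyadic averages, which are finite Haar sums. Thus the span of $\cH$ is dense.

Now let $f$ be a finite Haar sum with $\|f\|_{L^\varphi}\le1$, and let $z:=\sum_h\e_h\langle f,h\rangle h$. Suppose that $0<t<\|z\|_{L^\varphi}$. Then there is a function $0\le G\le\varphi(\cdot,|z|/t)$ with $\int G\,d\nu=1$. Put
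$$W:=1+\varphi(\cdot,|f|)+G,\qquad g:=(\sgn z)\,\wt b(\cdot,W).$$
We have $\int W\,d\nu\le3$, $|f|\le b(\cdot,W)$ and
$$zg\ge t\,b(\cdot,G)\,\wt b(\cdot,G)=tG.$$
By Proposition \ref{bil},
$$t\le\int_\Omega zg\,d\nu=\sum_h\e_h\langle f,h\rangle\langle g,h\rangle\le2^{23}K.$$
Hence $\|z\|_{L^\varphi}\le2^{23}K$. A sequence of non-zero vectors with dense span which satisfies this estimate is an unconditional basis, and so $\ub(L^\Phi)\le2^{23}\kappa(\Phi)$.

\subsection{The lower bound}
Let $K>\ub_0(L^\Phi)$ and $L:=7K$. For $\ga\in\{\beta,\wt\beta\}$ define
$$w_\ga(x):=\sup\{r\in{\mathbb Q},\ r>0:\ I_\ga(x;r,2^nr)>6L\text{ for some integer }n\ge1\},$$
where $\sup\emptyset:=0$. The main point is that
\begin{equation}\label{mass}
\int_\Omega w_\ga\,d\mu\le1.
\end{equation}

Assume the contrary. By monotone convergence, the integral still exceeds $1$ when the supremum is restricted to finitely many pairs $(r,n)$. Since $\mu$ is non-atomic, there are a set $S$ and measurable functions $w(x)>0$ and $n(x)\in{\mathbb N}$ on $S$, taking finitely many values, such that
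$$\int_Sw\,d\mu=1\quad\text{and}\quad I_\ga(x;w,s)>6L\ \text{ on }S,\quad\text{where }s:=2^nw.$$
All step functions below are zero for $x\notin S$. For $x\in S$ put
$$W_1(x,\tau):=s\,\chi_{[0,2^{-n})}(\tau),\qquad F(x,\tau):=\ga(x,s)\,\chi_{[0,2^{-n})}(\tau).$$
Then $\iint W_1\,d\tau\,d\mu=1$.

Let $\fh^{(j)}$ be the Haar function $\chi_{[0,2^{-j-1})}-\chi_{[2^{-j-1},2^{-j})}$. We have
$$\chi_{[0,2^{-n})}=2^{-n}\Big(\fh_0+\sum_{j=0}^{n-1}2^j\fh^{(j)}\Big).$$
Assign the sign $-1$ to $\fh_0$, the sign $(-1)^j$ to $\fh^{(j)}$, and arbitrary signs to the other Haar functions. On $\Delta_k:=[2^{-k-1},2^{-k})$, $0\le k<n$, the expression in brackets is transformed into
$$-1+\sum_{j=0}^{k-1}(-2)^j-(-2)^k=-\frac23-\frac43(-2)^k.$$
Its modulus is at least $2^k$, and therefore
\begin{equation}\label{big}
|T_\e F(x,\tau)|\ge2^{k-n}\ga(x,s)\qquad(\tau\in\Delta_k,\ 0\le k<n).
\end{equation}

For $\tau\in\Delta_k$, $0\le k<n$, let $W_2(x,\tau)$ be the length of the interval
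$$\{\la\in(0,s):L\ga(x,\la)\le2^{k-n}\ga(x,s)\},$$
and put $W_2(x,\tau):=0$ for $\tau<2^{-n}$. By (\ref{big}) and the continuity of $\ga$,
\begin{equation}\label{W2}
L\ga(x,W_2)\le|T_\e F|.
\end{equation}

Let us estimate the integral of $W_2$ for a fixed $x\in S$. Set $y(\la):=2^nL\ga(\la)/\ga(s)$. Then
$$\int_0^1W_2\,d\tau=\int_0^s\sum_{0\le k<n:\,2^k\ge y(\la)}|\Delta_k|\,d\la.$$
Consider $A:=\{\la\in(w,s):\ga(s)\ge2L\ga(\la)\}$. For $\la\in A$ we have $y(\la)\le2^{n-1}$, and also $y(\la)\ge2^nL\la/s\ge1$ by quasi-concavity. So the least $k$ with $2^k\ge y(\la)$ occurs in the sum, and it satisfies $|\Delta_k|\ge1/(4y(\la))$. On $(w,s)\setminus A$ the ratio $\ga(s)/\ga(\la)$ is less than $2L$. Consequently,
$$\int_0^1W_2\,d\tau\ge\frac w{4L}\cdot\frac1s\int_A\frac{\ga(s)}{\ga(\la)}\,d\la\ge\frac w{4L}\big(I_\ga(w,s)-2L\big)\ge w.$$

Thus $1\le\iint W_2\,d\tau\,d\mu\le\int_Ss\,d\mu<\infty$. Let $W_3\le W_2$ be the constant multiple of $W_2$ with integral $1$, and put $G:=(\sgn T_\e F)\,\wt\ga(x,W_3)$. By (\ref{W2}),
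$$(T_\e F)\,G\ge L\ga(x,W_3)\wt\ga(x,W_3)=LW_3.$$
Corollary \ref{symm}, applied with $W:=W_1+W_3$, now gives $7K=L\le6K$. This contradiction proves (\ref{mass}).

Next, let $w_\ga(x)<r<s$, and choose $n\ge1$ with $s\le2^nr<2s$. Approximating $r$ by rationals, we see that $I_\ga(x;r,2^nr)\le6L$. Since $\ga(s)/s\le2\ga(2^nr)/(2^nr)$, it follows that
$$I_\ga(x;r,s)\le2I_\ga(x;r,2^nr)\le84K.$$
Take any $w_0>0$ with integral $1$, and let $w:=w_\beta+w_{\wt\beta}+w_0$. Then $\int w\,d\mu\le3$, and (\ref{dini}) holds with the constant $168K$. Applying Lemma \ref{elem}(ii) with $A=3$, we obtain
$$\kappa(\Phi)\le168K+2\log3\le171K,$$
and Theorem \ref{mr} is proved. \qed

\section{More about the constant $\kappa(\Phi)$}\label{s6}
\subsection{A comparison with the $\Delta_2$ condition}

\begin{proof}[Proof of Corollary \ref{refl}]
Theorem \ref{mr} shows that (i), (ii) and (iv) are equivalent. By Theorem \ref{lvy}, it remains to check that $\kappa(\Phi)<\infty$ if and only if $\Phi,\Phi^*\in\Delta_2$.

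Say that $\ga(x,\la)$ {\it grows} if there are $\Lambda>1$ and a positive $w\in L^1(\mu)$ such that $\ga(x,\Lambda\la)\ge2\ga(x,\la)$ for a.e. $x$ and all $\la\ge w(x)$. By iteration, this property is unchanged when $\ga$ is replaced by a comparable function. Lemma \ref{elem} shows that $\kappa(\Phi)<\infty$ exactly when both $\beta$ and $\wt\beta$ grow.

For $\Theta\in\{\Phi,\Phi^*\}$ let $\Theta^{-1}(x,\la):=\sup\{t:\Theta(x,t)\le\la\}$, so that $\Theta(x,t)\le\la$ if and only if $t\le\Theta^{-1}(x,\la)$. If $\Theta\in\Delta_2$ with data $A$ and $h$, then $\Theta^{-1}$ grows with $\Lambda=A+1$ and any positive integrable $w\ge h$. Conversely, if $\Theta^{-1}$ grows, then $\Theta(x,2t)\le\Lambda\max(\Theta(x,t),w(x))$, and so $\Theta\in\Delta_2$. Finally, $\Phi^{-1}=\beta$, and the classical inequality $\la\le\Phi^{-1}(\la)(\Phi^*)^{-1}(\la)\le2\la$ says that $(\Phi^*)^{-1}$ is comparable to $\wt\beta$.
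\end{proof}

Atoms cause no further difficulty.

\begin{cor}\label{atoms}
Let $\mu$ be any separable $\sigma$-finite measure, and let $\Omega_c$ be the non-atomic part of $\Omega$. Then $L^\Phi(\Omega)$ has an unconditional basis if and only if it contains no copy of $\ell^\infty$ and $L^\Phi(\Omega_c)$ is reflexive. In particular, every reflexive space $L^\Phi(\Omega)$ has an unconditional basis.
\end{cor}

\begin{proof}
Necessity follows from separability and Corollary \ref{refl}. Conversely, if there is no copy of $\ell^\infty$, then the norm is $\sigma$-order continuous. Hence the indicators of the atoms form an unconditional basis of $L^\Phi(\Omega\setminus\Omega_c)$, and we join it to a basis of $L^\Phi(\Omega_c)$.
\end{proof}

Kalton and Wojtaszczyk \cite[Th. 2.3]{KW} proved that an order continuous non-atomic Banach lattice $X$ with an unconditional basis is isomorphic to $X(\ell^2)$. Together with Corollary \ref{refl}, this gives the following.

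\begin{cor}
If $\mu$ is non-atomic and $L^\Phi$ is reflexive, then $L^\Phi$ is isomorphic to $L^\Phi(\ell^2)$, and hence to $L^\Phi\oplus L^\Phi$.
\end{cor}

\subsection{The exact constant for variable exponents}

\begin{proof}[Proof of Theorem \ref{sharp}]
Set $K_p:=\max(p_+,(p_-)')-1$.

We first show that $\ub_0(L^{p(\cdot)})\ge K_p$. Let $r\in\{p_-,p_+\}$, and let $f$ be a finite sum of the functions $\fh_m$. For $\delta>0$ choose $S\subset\{|p-r|<\delta\}$ with $0<\mu(S)<\infty$, and put
$$F_\delta(x,\tau):=\mu(S)^{-1/p(x)}\chi_S(x)f(\tau).$$
For every $t>0$,
$$\rho(F_\delta/t)=\frac1{\mu(S)}\int_S\int_0^1|f(\tau)/t|^{p(x)}d\tau\,d\mu\to\int_0^1|f/t|^rd\tau\qquad(\delta\to0).$$
Hence $\tn{F_\delta}\to\|f\|_{L^r}$, and likewise $\tn{T_\e F_\delta}\to\|T_\e f\|_{L^r}$. Proposition \ref{trans} and the sharpness in Theorem \ref{burk} give $\ub_0(L^{p(\cdot)})\ge r^*-1$, as required.

We turn to the upper bound. The change of density in Section \ref{s51} preserves the function $t^{p(x)}$, so we may work with a probability measure $\nu$. For a small $\delta>0$, define exponents $p_0$ and $p_1$ by
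$$\frac{1-\delta}{p_0(x)}=\frac\delta3\Big(\Big\lfloor\frac3{\delta p(x)}\Big\rfloor-1\Big),\qquad\frac1{p(x)}=\frac{1-\delta}{p_0(x)}+\frac\delta{p_1(x)}.$$
Then $3/2<p_1\le3$ and $|1/p_0-1/p|\le\delta/(1-\delta)$. In particular, $1<p_0<\infty$ for small $\delta$. Up to a null set, $p_0$ has $N\le4/\delta$ level sets $E_1,\dots,E_N$ of positive measure, and $1/p$ varies by at most $\delta/3$ on each of them. Let $r_l$ be the value of $p_0$ on $E_l$, and put
$$K_\delta:=2^{26\delta}\max_l(r_l^*-1)^{1-\delta}.$$
Then $\limsup_{\delta\to0}K_\delta\le K_p$.

Apply Corollary \ref{hom} to $b(x,\la):=\la^{1/p_1(x)}$ and the partition $\{E_l\}$, and let $\cH$ be the resulting Haar system. Each $h\in\cH$ is supported in one of the sets $E_l$. As in Section \ref{s51}, the span of $\cH$ is dense in $L^{p(\cdot)}$. Also, $I_b+I_{\wt b}\le p_1'+p_1<8$, so Proposition \ref{bil} holds with the bound $2^{26}$.

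Fix signs $\e_h$, and write $Tf:=\sum_h\e_h\langle f,h\rangle h$ for finite Haar sums $f$. We claim that
\begin{equation}\label{piece}
\|Tf\|_{L^{p(\cdot)}}\le K_\delta\|f\|_{L^{p(\cdot)}}\quad\text{if }f\text{ is supported in }E_l.
\end{equation}
Let $\|f\|_{L^{p(\cdot)}}=1$ and $t:=\|Tf\|_{L^{p(\cdot)}}$. The functions $A:=|f|^{p}$ and $B:=|Tf/t|^{p}$ have integral $1$. On their supports they are bounded above and bounded away from zero. For $\zeta\in{\mathbb C}$ let $\sigma_\zeta:=(1-\zeta)/p_0+\zeta/p_1$, and define, on these supports,
$$f_\zeta:=(\sgn f)A^{\sigma_\zeta},\qquad g_\zeta:=(\sgn Tf)B^{1-\sigma_\zeta}.$$
Extend both functions by zero, and set
$$H(\zeta):=\sum_{h:\,\langle f,h\rangle\ne0}\e_h\langle f_\zeta,h\rangle\langle g_\zeta,h\rangle.$$
The function $H$ is entire and bounded in the strip $0\le\operatorname{Re}\zeta\le1$, and $H(\delta)=t\int B\,d\nu=t$.

If $\operatorname{Re}\zeta=1$, then Proposition \ref{bil} with $W=1+A+B$ gives $|H(\zeta)|\le2^{26}$. If $\operatorname{Re}\zeta=0$, then $f_\zeta$ and $g_\zeta$ have norm $1$ in $L^{r_l}$ and $L^{r_l'}$, respectively. On each root, $\cH$ is a copy of the classical Haar system. By averaging, the inequality of Theorem \ref{burk} extends to multipliers with values in $\{0,\pm1\}$ and to complex functions. Applying it on each root in $E_l$ and summing the $r_l$-th powers, we get $|H(\zeta)|\le r_l^*-1$. The three lines theorem now yields (\ref{piece}).

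Finally, let $f$ be any finite Haar sum with $\|f\|_{L^{p(\cdot)}}\le1$, and put $m_l:=\int_{E_l}|f|^{p}d\nu$. Denote by $p_l^-$ and $p_l^+$ the essential bounds of $p$ on $E_l$. Then
$$p_l^-/p_l^+\ge\alpha:=1-\delta p_+/3\quad\text{and}\quad\|f\chi_{E_l}\|_{L^{p(\cdot)}}\le m_l^{1/p_l^+}\le1.$$
Since $T$ commutes with multiplication by $\chi_{E_l}$, (\ref{piece}) and H\"older's inequality give
$$\int_\Omega|Tf/K_\delta|^{p}d\nu\le\sum_{l=1}^Nm_l^{p_l^-/p_l^+}\le\sum_{l=1}^Nm_l^\alpha\le N^{1-\alpha}.$$
Thus $\cH$ is an unconditional basis with constant at most $K_\delta(4/\delta)^{\delta p_+/3}$. Letting $\delta\to0$, we obtain $\ub(L^{p(\cdot)})\le K_p$. If $\mu(\Omega)=1$, no change of density is needed, and $\cH$ is an orthonormal basis of $L^2(\mu)$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $1<p\le q<\infty$. Suppose that $\Phi(x,t)/t^p$ is non-decreasing and $\Phi(x,t)/t^q$ is non-increasing in $t$. For $\la<s$ we then have
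$$(s/\la)^{1/q}\le\beta(x,s)/\beta(x,\la)\le(s/\la)^{1/p},$$
and so $\kappa(\Phi)\le p'+q$. Hence $\ub(L^\Phi)\le2^{23}(p'+q)$. By Theorem \ref{sharp}, the order of this bound is optimal. It applies, for instance, to the double phase function $t^p+a(x)t^q$ with any measurable $a\ge0$.
\end{example}

\begin{example}
This example shows the role of $w$ in Definition \ref{kap}. Let $h>0$ be measurable, and let $\Phi(x,t):=\max(t,t^2/h(x))$. Then $\beta(x,\la)=\la$ for $\la\le h(x)$, and $\beta(x,\la)=\sqrt{\la h(x)}$ for $\la\ge h(x)$.

With $w=h$, inequality (\ref{dini}) holds for $K=4$. So Lemma \ref{elem}(ii) gives $\kappa(\Phi)\le4+2\log^+\|h\|_{L^1}$. On the other hand, let $1<A<\|h\|_{L^1}$ and $\int w\,d\mu\le1$. Then $w<h/A$ on a set of positive measure, and on this set $I_\beta(x;w,h)=\log(h/w)>\log A$. Therefore
$$\ub(L^\Phi)\simeq\log\big(2+\|h\|_{L^1}\big)$$
with absolute constants. In particular, $L^\Phi$ has an unconditional basis exactly when $h$ is integrable.
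\end{example}

\end{document}
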